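\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Rqs}[thm]{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
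\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Sheets in symmetric Lie algebras and real parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every complex reductive symmetric Lie algebra, the Kostant--Sekiguchi correspondence turns the slice induction of Bulois and Hivert into parabolic induction in the associated real form. We also count the points of an orbit on a Slodowy slice by means of real parabolic subalgebras. The proof rests on a real--symmetric homeomorphism, known in classical types by work of Chen and Nadler, which we construct in all types. As applications, we answer a question of Nishiyama on asymptotic cones and we classify the sheets of the classical symmetric Lie algebras.
\end{abstract}

\section{Introduction}

Let $\g=\kk\oplus\pp$ be a complex reductive symmetric Lie algebra, $G$ its adjoint group and $K\subset G$ the connected subgroup attached to $\kk$. The \emph{sheets} of $\pp$ are the maximal irreducible subsets on which the dimension of the $K$-orbits is constant. The space $\pp$ is partitioned into finitely many $K$-decomposition classes $J(\lf,\Od)$, where $\lf$ is a Levi subalgebra and $\Od$ is a nilpotent orbit in $\pp\cap\lf$. Describing the sheets amounts to describing the closures of these classes.

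\medskip

For the adjoint action of $G$, this was done by Borho and Kraft \cite{BK,Bo} in terms of the parabolic induction of Lusztig and Spaltenstein \cite{LS}. The answer is a construction: one takes a generic element of $\Od+\nf$, where $\nf$ is the nilradical of a parabolic subalgebra with Levi factor $\lf$.

In the symmetric case, such a parabolic subalgebra usually cannot be chosen compatible with the grading. Sheets in type A were described in \cite{Bu}. For arbitrary type, Bulois and Hivert \cite{BH} introduced \emph{slice induction}, which requires a decomposition class to meet a Slodowy slice. Their main result \cite[Theorem~3.5]{BH} is that this relation governs the closures of the classes. Carnovale, Esposito and Santi \cite{CES} carried the theory over to $\theta$-groups, and the enhanced and exotic modules are treated in \cite{ACEST}. Slice induction is a test rather than a construction, and it is identified with a parabolic induction in \cite{BH} only for the adjoint action.

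A closely related problem is to find the asymptotic cone of a semisimple $K$-orbit. Nishiyama \cite{Ni} solved it for the semisimple elements attached to even nilpotent orbits. He asked whether, for every hyperbolic element, this cone is the associated variety of a degenerate principal series \cite[Problem~4.6]{Ni}.

\medskip

The real form $\g_\R$ associated with $(\g,\kk)$ does have enough parabolic subalgebras, and induction of real nilpotent orbits is classical \cite{BV,Ba,FM}. The Kostant--Sekiguchi correspondence $\Od\mapsto\Od_\R$ matches the nilpotent orbits of $\pp$ and of $\g_\R$ \cite{Se}, and it respects their closure orders \cite{BS}. Vergne \cite{Ve} realized it through Nahm's equations, and Bielawski \cite{Bie} extended her construction to non-nilpotent orbits, one orbit at a time. To follow a degeneration, one needs continuity across orbits. For $\g$ of classical type, Chen and Nadler \cite{CN} used quiver varieties to build a homeomorphism between the elements with real eigenvalues of $\pp$ and those of $\g_\R$. In Section~\ref{secnahm}, we construct such a homeomorphism for every $\g$ and compute its effect on orbits (Theorem~\ref{thmhomeo}).

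Our main result, Theorem~\ref{thmmain}, is proved in Section~\ref{secind}. Let $\lf_\R\oplus\nf_\R$ be a parabolic subalgebra of $\g_\R$ and let $e\in\pp$ be nilpotent. In all types, the following statements hold.
\begin{itemize}
\item The closure of $J(\lf,\Od)$ contains $e$ if and only if $(K.e)_\R$ meets $\overline{\Od_\R}+\nf_\R$.
\item The orbit $K.e$ is slice induced from $(\lf,\Od)$ if and only if $(K.e)_\R$ contains a non-empty open subset of $\Od_\R+\nf_\R$.
\item In that case, for $x\in J(\lf,\Od)$ with real eigenvalues, the number of points of $K.x$ on the Slodowy slice at $e$ is the cardinality of a real generalized Springer fiber.
\end{itemize}
This gives all closure relations between decomposition classes (Corollary~\ref{corsheets}) and a positive answer to Nishiyama's question (Corollary~\ref{corni}).

In Section~\ref{secclass}, we determine the rigid orbits, and hence the sheets, of all classical symmetric pairs. We also show that the lines found by computation in type G$_2$ in \cite{BH} are counted by the real roots of a binary cubic.

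\medskip

In types E and F we obtain a finite criterion for rigidity, but we do not tabulate its outcome. Since the method needs a real form, it says nothing about gradings of order greater than two.

\section{Geometry of orbits and Nahm's equations}
\label{secnahm}

The center of $\g$ only contributes a direct factor to the sets we study, so $\g$ is assumed semisimple. The topology is the classical one unless we say otherwise. For constructible sets, classical and Zariski closures agree.

Let $\theta$ be the involution defining the grading and $\tau$ a compact conjugation of $\g$ commuting with $\theta$. Put $\sigma:=\theta\tau$. For a $\sigma$-stable subspace $\mathfrak m\subset\g$, we write $\mathfrak m_\R$ for its set of $\sigma$-fixed points. Let $G_\R\subset G$ be the connected subgroup with Lie algebra $\g_\R$.

We identify $\g$ with $\ad\g\subset\End(\g)$. For the Hermitian product on $\g$ given by $\tau$ and the Killing form, the adjoint of $x\in\g$ is $x^*=-\tau(x)$. We equip $\End(\g)$ with $(u,v):=\tr(uv^*)$ and set
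\[\mathcal H:=\{x\in\g\mid x^*=x\},\qquad \g^{\re}:=\{x\in\g\mid x\text{ has real eigenvalues}\}.\]
Let $\Lambda(x)$ be the sum of the squared moduli of the eigenvalues of $x$. It is a continuous function, and $\Lambda(x)\leqslant|x|^2$ with equality when $[x,x^*]=0$.

For $s\in\pp_\R$, the Levi subalgebra $\lf=\g^s$ is stable under $\theta$ and $\tau$. We put $\pp_\lf:=\pp\cap\lf$, $L:=G^s$, $K_\lf:=(K^s)^\circ$ and $L_\R:=L\cap G_\R$. The group $L$ is connected, while $L_\R$ need not be. By \cite{Se} (see also \cite[\S9.5]{CM}), each nilpotent $K_\lf$-orbit $\Od\subset\pp_\lf$ contains an element $e$ such that $(e,h,f):=(e,[e,e^*],e^*)$ is an $\mathfrak{sl}_2$-triple, possibly zero. The Kostant--Sekiguchi correspondence is the bijection
\begin{equation}\label{KS}
\Od\longmapsto\Od_\R:=L_\R^\circ.\tfrac12(e+f+ih)
\end{equation}
onto the set of nilpotent $L_\R^\circ$-orbits of $\lf_\R$. It satisfies $L.\Od=L.\Od_\R$.

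Nahm's equations for a path $(A,B,C)$ in $\mathcal H^3$ are
\begin{equation}\label{nahm}
A'=i[B,C],\qquad B'=i[C,A],\qquad C'=i[A,B].
\end{equation}
In terms of $y:=B+iC$, they read
\begin{equation}\label{nahm2}
y'=-[A,y],\qquad A'=-\tfrac12[y,y^*].
\end{equation}
In particular, $y(t)$ stays in one $G$-orbit.

The description of adjoint orbits by solutions on a half-line is due to Kronheimer, Biquard and Kovalev \cite{Kr,Biq,Ko}, and the use of convexity to compare solutions goes back to Donaldson \cite{Do}. We need all orbits at once, so we give a direct treatment.

\begin{lm}\label{lmenergy}
Let $(A,B,C)$ be a solution of \eqref{nahm}.
\begin{enumerate}[(i)]
\item The functions $|A|^2$, $|B|^2$, $|C|^2$ are convex and have the same derivative. In particular, $|y|^2-2|A|^2$ is constant.
\item Assume that the solution is defined on $[0,\infty)$ and that $A$ is bounded. Then these three functions are non-increasing and
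\begin{equation}\label{energy}
|y(0)|^2-2|A(0)|^2=\Lambda(y(0))-2\lim_{t\to\infty}|A(t)|^2.
\end{equation}
Moreover, $C(t)\to0$ if and only if $y(0)\in\g^\re$.
\end{enumerate}
\end{lm}

\begin{proof}
The function $w:=i\tr(A[B,C])$ is invariant under cyclic permutations of $A,B,C$. By \eqref{nahm}, each of the three functions has derivative $2w$, and $w'=|A'|^2+|B'|^2+|C'|^2$. This proves (i).

A bounded convex function on $[0,\infty)$ is non-increasing. So in (ii) we have $w\leqslant0$, the solution is bounded and $w'$ is integrable. Choose $t_k\to\infty$ such that $w'(t_k)\to0$ and $(A,B,C)(t_k)$ converges. The limit $(A_\infty,B_\infty,C_\infty)$ is a commuting triple. Hence $y_\infty=B_\infty+iC_\infty$ is normal, and it has the same eigenvalues as $y(0)$. Thus $|y_\infty|^2=\Lambda(y(0))$, which gives \eqref{energy}. These eigenvalues are real exactly when $C_\infty=0$. As $|C|$ is monotone, this means $C\to0$.
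\end{proof}

\begin{defi}
For $0<T<\infty$, a solution is \emph{$T$-admissible} if it is defined on $[0,T]$ and $A(T)=0$. It is \emph{$\infty$-admissible} if it is defined on $[0,\infty)$ and $A(t)\to0$.
\end{defi}

Every $T$-admissible solution satisfies
\begin{equation}\label{bounds}
|y(0)|^2-2|A(0)|^2\geqslant\Lambda(y(0)),\qquad 2|A(t)|^2\leqslant|y(t)|^2\leqslant|y(0)|^2.
\end{equation}
For $T=\infty$, this follows from Lemma~\ref{lmenergy}, and the first inequality is an equality. For finite $T$, the convex function $|A|^2$ has its minimum at $T$, so it is non-increasing. The constant $|y|^2-2|A|^2$ then equals $|y(T)|^2\geqslant\Lambda(y(T))=\Lambda(y(0))$.

\begin{lm}\label{lmcompare}
Let $(A_j,B_j,C_j)$, $j=1,2$, be $T$-admissible solutions, with $0<T\leqslant\infty$.
\begin{enumerate}[(i)]
\item If $y_1(0)=y_2(0)$, the two solutions are equal.
\item If $T=\infty$ and $y_2(0)\in G.y_1(0)$, there are $t_k\to\infty$ and $g_k\in G$ such that
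\[t_k\big(g_k.Z_2(t_k)-Z_1(t_k)\big)\longrightarrow0\qquad\text{for }Z=A,B,C.\]
\end{enumerate}
\end{lm}

\begin{proof}
Write $y_2(0)=g.y_1(0)$, with $g=1$ in case (i). Define paths $b_j$ in $G$ by $b_j'=-A_jb_j$ and $b_j(0)=1$, so that $y_j=b_jy_j(0)b_j^{-1}$. Put $b:=b_2gb_1^{-1}$ and consider the operators
\[\bA u:=A_2u-uA_1,\qquad \by u:=y_2u-uy_1\]
on $\End(\g)$. Then $\bA$ is self-adjoint, $\by^*u=y_2^*u-uy_1^*$, and
\[b'=-\bA b,\qquad \by b=0,\qquad \bA'=-\tfrac12[\by,\by^*].\]
It follows that $b''=\bA^2b+\frac12\by\by^*b$. The positive function $N:=|b|^2$ therefore satisfies
\begin{equation}\label{convex}
N'=-2(\bA b,b),\qquad N''=4|\bA b|^2+|\by^*b|^2.
\end{equation}
The Cauchy--Schwarz inequality gives $(N')^2\leqslant NN''$, so $N'/N$ is non-decreasing. We also have $|N'/N|\leqslant2(|A_1|+|A_2|)$, which tends to $0$ as $t\to T$. Hence $N'\leqslant0$ everywhere.

(i) Here $N'(0)=-2\tr(A_2(0)-A_1(0))=0$, since $\g$ is semisimple. Being non-decreasing and non-positive, $N'$ vanishes identically. Then \eqref{convex} at $t=0$ gives $A_1(0)=A_2(0)$, and the two solutions have the same initial value.

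(ii) For all $R>0$,
\[\int_0^RtN''(t)\,dt=RN'(R)-N(R)+N(0)\leqslant N(0).\]
So $t_k^2N''(t_k)\to0$ for some sequence $t_k\to\infty$. Along this sequence, $t\bA b$ and $t\by^*b$ tend to $0$, while $\by b=0$. Now $b$ is bounded and has determinant $1$, so $b^{-1}$ is bounded too. Multiplying on the left by $b^{-1}$, we obtain the claim with $g_k=b(t_k)^{-1}$.
\end{proof}

\begin{prop}\label{propexist}
For each $x\in\g$, there is a unique $\infty$-admissible solution with $y(0)=x$. Its initial value $\alpha(x):=A(0)$ depends continuously on $x$.
\end{prop}

\begin{proof}
Uniqueness is Lemma~\ref{lmcompare}(i). Note that a uniformly bounded sequence of solutions is equicontinuous by \eqref{nahm}. It therefore has a subsequence converging to a solution, uniformly on compact intervals.

Fix a finite $T$. Let $U$ be the set of $z\in\g$ such that the solution with $A(T)=0$ and $y(T)=z$ exists on $[0,T]$. It is open and contains $0$. The map $U\to\g$, $z\mapsto y(0)$, is continuous, and it is injective by Lemma~\ref{lmcompare}(i). Its image is open by invariance of domain, and closed by \eqref{bounds}. Hence each $x\in\g$ is the value $y(0)$ of a $T$-admissible solution.

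Now let $T\to\infty$. By \eqref{bounds}, we get in the limit a bounded solution on $[0,\infty)$ with $y(0)=x$ and $|x|^2-2|A(0)|^2\geqslant\Lambda(x)$. By \eqref{energy}, it is $\infty$-admissible.

Finally, let $x_k\to x$. The corresponding $\infty$-admissible solutions are uniformly bounded. Since $\Lambda$ is continuous, the limit of any convergent subsequence again satisfies $|x|^2-2|A(0)|^2\geqslant\Lambda(x)$, so it is $\infty$-admissible. Uniqueness gives $\alpha(x_k)\to\alpha(x)$.
\end{proof}

For $x=B+iC\in\g^\re$, with $B,C\in\mathcal H$, and $\varphi\in\R/2\pi\mathbb Z$, we set
\[\rho_\varphi(x):=B+i\big(\cos\varphi\,C+\sin\varphi\,\alpha(x)\big),\qquad\Phi:=\rho_{\pi/2}.\]
On a single orbit, passing from $\pp$ to $\g_\R$ by rotating a solution is the idea of \cite{Ve,Bie}. For classical $\g$, a homeomorphism as in (ii) below is constructed by other means in \cite[Theorem~1.3]{CN}.

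\begin{thm}\label{thmhomeo}
\begin{enumerate}[(i)]
\item The maps $\rho_\varphi$ define a continuous action of the circle on $\g^\re$, which preserves every $G$-orbit.
\item The map $\Phi$ restricts to a homeomorphism $\pp\cap\g^\re\to\g_\R\cap\g^\re$. It commutes with $K\cap G_\R$ and with positive scalars.
\item Let $s\in\pp_\R$, $\lf=\g^s$ and let $\Od\subset\pp_\lf$ be a nilpotent $K_\lf$-orbit. Then
\[\Phi\big(K.(s+\Od)\big)=G_\R.(s+\Od_\R).\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\mathcal M\subset\mathcal H^3$ be the set of initial values of the solutions on $[0,\infty)$ for which both $A$ and $C$ tend to $0$. By Lemma~\ref{lmenergy}(ii) and Proposition~\ref{propexist}, the map $\pi:(A,B,C)\mapsto B+iC$ is a homeomorphism $\mathcal M\to\g^\re$. The rotations
\[R_\varphi(A,B,C):=(\cos\varphi\,A-\sin\varphi\,C,\;B,\;\sin\varphi\,A+\cos\varphi\,C)\]
preserve \eqref{nahm}, hence $\mathcal M$. As $\rho_\varphi=\pi R_\varphi\pi^{-1}$, we get a continuous action.

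Any $x\in\g^\re$ is $G$-conjugate to some $s+e$, where $s\in\mathcal H$ and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple of $\g^s$ with $f=e^*$. The $\infty$-admissible solution starting at $s+e$ is
\begin{equation}\label{model}
A(t)=\frac{h}{2(t+1)},\qquad y(t)=s+\frac e{t+1}.
\end{equation}
Applying $R_\varphi$ changes $y(t)$ into $s+e_\varphi/(t+1)$, where
\[e_\varphi=\tfrac12\big((1+\cos\varphi)e+(1-\cos\varphi)f+i\sin\varphi\,h\big).\]
A computation in $\mathfrak{sl}_2$ shows that $e_\varphi$ is $G^s$-conjugate to $e$. We compare \eqref{model} with the solution starting at $x$ by Lemma~\ref{lmcompare}(ii), and then rotate both. This shows that $G.\rho_\varphi(x)$ contains elements
\[z_k=s+\varepsilon_k(e_\varphi+\delta_k),\qquad \varepsilon_k=\frac1{t_k+1}\to0,\quad\delta_k\to0.\]
Let $P_k\in\End(\g)$ be the identity on $[\g,s]$ and multiplication by $\varepsilon_k^{-1}$ on $\g^s$. Then $z_kP_k$ converges to the operator which acts as $s$ on $[\g,s]$ and as $e_\varphi$ on $\g^s$. Its rank is $\dim[\g,s]+\dim[\g^s,e]=\dim G.x$. By semicontinuity of the rank, $\dim G.\rho_\varphi(x)\geqslant\dim G.x$. Using $\rho_{-\varphi}$, we see that equality holds.

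Since $z_k\to s$, the element $\rho_\varphi(x)$ lies in the same fiber of the adjoint quotient as $x$. This fiber contains finitely many orbits of dimension $\dim G.x$, and each of them is closed in their union. As the circle is connected, $\rho_\varphi(x)\in G.x$ for all $\varphi$.

(ii) The involution $\iota(A,B,C):=(\theta A,-\theta B,-\theta C)$ preserves $\mathcal M$, and $\pi\iota=-\theta\pi$. On the other hand, $\pi R_{\pi/2}(A,B,C)=B+iA$ and $\sigma(B+iA)=-\theta B+i\theta A$, so $\pi R_{\pi/2}\iota=\sigma\pi R_{\pi/2}$. Hence $\Phi\circ(-\theta)=\sigma\circ\Phi$, and $\Phi$ matches the two fixed point sets. The equivariance follows from uniqueness in Proposition~\ref{propexist}. Indeed, $\infty$-admissible solutions are preserved by unitary elements of $G$ and by the rescalings $Z(t)\mapsto cZ(ct)$, $c>0$.

(iii) Let $\Omega$ be the $G$-orbit containing $s+\Od$. By (i) and (ii), $\Phi$ is a homeomorphism $\Omega\cap\pp\to\Omega\cap\g_\R$. These are fixed point sets of involutions of the manifold $\Omega$, with respective tangent spaces $[\kk,x]$ and $[\g_\R,x]$ at a point $x$. So their connected components are respectively $K$-orbits and $G_\R$-orbits, and it suffices to compute $\Phi$ at one point. For $e\in\Od$ as in \eqref{KS}, formula \eqref{model} gives $\Phi(s+e)=s+\frac12(e+f+ih)$.
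\end{proof}

\section{$K$-decomposition classes and real induction}
\label{secind}

We use the terminology of \cite[\S3]{BH}. A \emph{datum} is a pair $(\lf,\Od)$, where $\lf$ is the centralizer of a semisimple element of $\pp$ and $\Od$ is a nilpotent $K_\lf$-orbit of $\pp_\lf$. Let $\cc$ be the intersection of $\pp$ with the center of $\lf$, and $\cc^\bullet:=\{z\in\cc\mid\g^z=\lf\}$. The $K$-decomposition class of the datum is
\[J(\lf,\Od):=K.(\cc^\bullet+\Od).\]
Two data give the same class if and only if they are $K$-conjugate. The \emph{regular closure} $\overline J^\bullet$ of a class $J$ is the union of the orbits of maximal dimension in $\overline J$. Every sheet is the regular closure of a unique class.

Let $(e,h,f)$ be a normal $\mathfrak{sl}_2$-triple, that is, $e,f\in\pp$ and $h\in\kk$. The datum $(\lf,\Od)$ \emph{weakly slice induces} $(\g,K.e)$ if $J(\lf,\Od)$ meets $e+\pp^f$. It \emph{slice induces} $(\g,K.e)$ if, in addition, the orbits in $J(\lf,\Od)$ have dimension $\dim K.e$. For data $(\lf_1,\Od_1)$ and $(\lf_2,\Od_2)$ with $\lf_1\subset\lf_2$, one applies these definitions in the derived algebra of $\lf_2$. We will use two results of Bulois and Hivert \cite[Theorems~2.6 and~3.5, Lemma~3.6]{BH}.
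\begin{enumerate}
\item[(S1)] The datum $(\lf,\Od)$ weakly slice induces $(\g,K.e)$ if and only if $e\in\overline{J(\lf,\Od)}$.
\item[(S2)] We have $J_2\subset\overline{J_1}$ (resp.\ $J_2\subset\overline{J_1}^\bullet$) if and only if some datum of $J_1$ weakly slice induces (resp.\ slice induces) some datum of $J_2$.
\end{enumerate}

We also need the basic facts on complex induction \cite{LS}, \cite[\S7.1]{CM}. Let $\qq=\lf\oplus\nf$ be a parabolic subalgebra with group $Q$, and $\Omega$ a nilpotent $L$-orbit in $\lf$. A unique $G$-orbit $\Ind\Omega$ meets $\Omega+\nf$ in a dense Zariski open subset. This subset is a single $Q$-orbit, and $\dim\Ind\Omega=\dim\Omega+2\dim\nf$. The dimension formula has two consequences.
\begin{enumerate}
\item[(P1)] An element of $\overline\Omega+\nf$ whose $G$-orbit has dimension $\dim\Ind\Omega$ belongs to $(\Omega+\nf)\cap\Ind\Omega$.
\item[(P2)] For $u\in\Ind\Omega$, the set $\{gQ\in G/Q\mid g^{-1}.u\in\Omega+\nf\}$ is finite.
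\end{enumerate}

Fix a maximal abelian subspace $\af_\R\subset\pp_\R$. Its complexification $\af$ is a Cartan subspace of $\pp$. We call a datum \emph{standard} if $\lf=\g^s$ for some $s\in\af_\R$. Semisimple elements of $\pp$ are $K$-conjugate into $\af$ \cite{KR}, and the restricted roots are real on $\af_\R$. So every datum is $K$-conjugate to a standard one. Two data with $\lf_1\subset\lf_2$ can be made standard simultaneously, by conjugating first under $K$ and then under $K_{\lf_2}$.

For a standard datum, the connected components of $\cc^\bullet\cap\af_\R$ are called \emph{chambers}. They are Zariski dense in $\cc$. They correspond to the $\sigma$-stable parabolic subalgebras $\qq=\lf\oplus\nf$, where $\nf$ is the sum of the positive eigenspaces of any element of the chamber. Every $\sigma$-stable parabolic subalgebra is $G_\R$-conjugate to one obtained in this way.

\begin{defi}\label{defreal}
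Let $(\lf_1,\Od_1)$, $(\lf_2,\Od_2)$ be standard data with $\lf_1\subset\lf_2$, and let $\qq=\lf_1\oplus\nf$ be a $\sigma$-stable parabolic subalgebra of $\lf_2$. The first datum \emph{weakly $\R$-induces} the second along $\qq$ if $\Od_{2,\R}$ meets $\overline{\Od_{1,\R}}+\nf_\R$. It \emph{$\R$-induces} the second along $\qq$ if $\Od_{2,\R}$ contains a non-empty open subset of $\Od_{1,\R}+\nf_\R$.
\end{defi}

In the next two lemmas, $(\lf,\Od)$ is a standard datum with $\lf\neq\g$. We put $J:=J(\lf,\Od)$ and, for $s\in\cc^\bullet$,
\[Y(s):=\bigcup_{t>0}K.(ts+\Od).\]
The first lemma shows that a single real ray detects all degenerations of $J$ to nilpotent elements.

\begin{lm}\label{lmray}
For $s$ in a dense Zariski open subset of $\cc^\bullet$, the sets $\overline{Y(s)}$ and $\overline J$ have the same nilpotent elements.
\end{lm}

\begin{proof}
Let $r$ be the dimension of the orbits in $J$. The set
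\[Z_0:=\{(z,y)\in\cc^\bullet\times\pp\mid y\in K.(z+\Od)\}\]
is an irreducible constructible cone of dimension $\dim\cc+r$. Let $Z$ be its closure in $\cc\times\pp$. The quotient map $\chi:\pp\to\pp/\!/K$ is finite on $\af$, and each of its fibers is a finite union of orbits \cite{KR}. Since $\chi(z)=\chi(y)$ on $Z$, the projection $Z\to\pp$ is finite, with image $\overline J$. Thus $(0,e)\in Z$ for each nilpotent $e\in\overline J$.

Each fiber $Z_z$ of $Z\to\cc$ is a finite union of orbits of $\overline J$, so $\dim Z_z\leqslant r$. As $r=\dim Z-\dim\cc$, the fibers have pure dimension $r$. A holomorphic map from a pure-dimensional complex space to a manifold is open when the dimension of its fibers is the difference of the dimensions \cite[\S3.10]{Fi}. So $Z\to\cc$ is open. Consequently, for any $s\in\cc$, each nilpotent $e\in\overline J$ lies in the closure of $\bigcup_{t>0}Z_{ts}$.

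The closure of $Z\setminus Z_0$ is a cone of dimension less than $\dim Z$. Its fiber over a generic $s$ has dimension less than $r$, and then so has its fiber over $ts$ for all $t>0$. For such $s$, the orbit $K.(ts+\Od)$ is dense in $Z_{ts}$. Hence $e\in\overline{Y(s)}$. The other inclusion follows from $Y(s)\subset J$.
\end{proof}

Now let $s$ belong to the chamber of $\qq=\lf\oplus\nf$. The normalizer of $\qq$ in $G_\R$ is $Q_\R=L_\R\exp\nf_\R$. The set $\widetilde\Od:=L_\R.\Od_\R$ is a finite union of connected components of $L.\Od\cap\lf_\R$. Consider
\[E:=G_\R\times^{Q_\R}\big(\R_{\geqslant0}s+\overline{\widetilde\Od}+\nf_\R\big),\qquad
E_+:=G_\R\times^{Q_\R}\big(\R_{>0}s+\widetilde\Od+\nf_\R\big),\]
and the map $\gamma:E\to\g_\R$, $[g,y]\mapsto g.y$. Put $Y_\R(s):=\bigcup_{t>0}G_\R.(ts+\Od_\R)$. The following description of limits of real orbits is standard; compare \cite{Ba,FM}.

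\begin{lm}\label{lmreal}
The map $\gamma$ is proper, $\gamma^{-1}(Y_\R(s))=E_+$, and $\gamma:E_+\to Y_\R(s)$ is a homeomorphism. The set of nilpotent elements of $\overline{Y_\R(s)}$ is $G_\R.(\overline{\Od_\R}+\nf_\R)$.
\end{lm}

\begin{proof}
Properness follows from the compactness of $G_\R/Q_\R$. If $t>0$ and $z\in ts+\widetilde\Od$, then $\ad z$ is invertible on $\nf_\R$. By induction on the central series, $\exp(\nf_\R).z=z+\nf_\R$. So $\gamma(E_+)=Y_\R(s)$.

Let $v=g.y$ with $y\in ts+\overline{\widetilde\Od}+\nf_\R$. Then $\tr v^2=t^2\tr s^2$, so $v$ determines $t$. If $t>0$, it also determines $gQ_\R$, because $g.\qq$ is the sum of the generalized eigenspaces of $v$ for the non-negative eigenvalues. Hence each point of $Y_\R(s)$ has exactly one preimage in $E$, and this preimage lies in $E_+$. Since $\gamma$ is closed, $E_+\to Y_\R(s)$ is a homeomorphism.

Finally, $E_+$ is dense in $E$, so $\overline{Y_\R(s)}=\gamma(E)$. The nilpotent elements of this set are those with $t=0$.
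\end{proof}

We can now prove our main result.

\begin{thm}\label{thmmain}
Let $(\lf_1,\Od_1)$, $(\lf_2,\Od_2)$ and $\qq$ be as in Definition~\ref{defreal}.
\begin{enumerate}[(i)]
\item The datum $(\lf_1,\Od_1)$ weakly slice induces $(\lf_2,\Od_2)$ if and only if it weakly $\R$-induces it along $\qq$.
\item The datum $(\lf_1,\Od_1)$ slice induces $(\lf_2,\Od_2)$ if and only if it $\R$-induces it along $\qq$.
\item Assume that $\lf_2=\g$ and that the conditions of (ii) hold. Let $(e,h,f)$ be a normal $\mathfrak{sl}_2$-triple with $e\in\Od_2$, and let $u\in\Od_{2,\R}$. For every $x\in J(\lf_1,\Od_1)\cap\g^\re$,
\[\#\big(K.x\cap(e+\pp^f)\big)=\#\big\{gQ_\R\in G_\R/Q_\R\;\big|\;g^{-1}.u\in\widetilde\Od_1+\nf_\R\big\}<\infty.\]
\end{enumerate}
\end{thm}

\begin{proof}
All the notions involved only depend on the derived algebra of $\lf_2$, so we may assume $\lf_2=\g$. We write $(\lf,\Od)$ for the first datum and $J$ for its class. By Theorem~\ref{thmhomeo}, $\Phi(\Od_2)=\Od_{2,\R}$. As $\g^\re$ is closed, $\Phi$ commutes with taking closures. If $\lf=\g$, this proves (i), and (ii) and (iii) are immediate. So let $\lf\neq\g$. For $s$ in a chamber, Theorem~\ref{thmhomeo}(iii) gives
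\begin{equation}\label{PhiY}
\Phi(Y(s))=Y_\R(s).
\end{equation}

(i) Choose $s$ in the chamber of $\qq$ and in the open set of Lemma~\ref{lmray}. By \eqref{PhiY} and Lemma~\ref{lmreal},
\begin{equation}\label{nilpart}
\Phi\big(\{y\in\overline J\mid y\text{ nilpotent}\}\big)=G_\R.(\overline{\Od_\R}+\nf_\R).
\end{equation}
We conclude by (S1).

(ii) Put $\Omega:=L.\Od$. For $x\in J$, we have $\dim G.x=\dim\Omega+2\dim\nf=\dim\Ind\Omega$. Recall that $\dim G.y=2\dim K.y$ for all $y\in\pp$ \cite{KR}, and note that $\overline{\Od_\R}\cap\Omega=\Od_\R$. By (i) and (P1), slice induction is therefore equivalent to
\begin{equation}\label{indcond}
\Od_{2,\R}\subset\Ind\Omega\quad\text{and}\quad\Od_{2,\R}\cap(\Od_\R+\nf_\R)\neq\emptyset.
\end{equation}
Every non-empty open subset of $\Od_\R+\nf_\R$ is Zariski dense in $\Omega+\nf$. Hence $\Ind\Omega$ meets $\Od_\R+\nf_\R$ in a dense open subset. Moreover, the $G_\R$-orbits in $\Ind\Omega\cap\g_\R$ are open in this set. So \eqref{indcond} is equivalent to $\R$-induction.

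(iii) Let $Y$ be a subset of $\g$ and $p\notin Y$. Say that $Y$ has \emph{$d$ branches at $p$} if $p$ has a basis of neighborhoods $V$ in $Y\cup\{p\}$ such that $V\setminus\{p\}$ has exactly $d$ connected components, each with $p$ in its closure. The integer $d$ is unique: an inclusion between two such neighborhoods induces a surjection on their sets of components. It is also invariant under homeomorphisms of $Y\cup\{p\}$.

The right-hand side of the formula does not depend on $u\in\Od_{2,\R}$, so we take $u=\Phi(e)$. Let $s$ be any element of the chamber of $\qq$. We count branches on both sides of \eqref{PhiY}.

Put $\Sigma_s:=K.(s+\Od)\cap(e+\pp^f)$. When non-empty, the intersection of an orbit with $e+\pp^f$ has the same codimension in $e+\pp^f$ as the orbit has in $\pp$ \cite[Proposition~2.4(iii)]{BH}. Here this codimension is $\dim\pp^f$, so $\Sigma_s$ is finite. The maps $F_t:=t^2\exp(-(\log t)\ad h)$, $t>0$, preserve $e+\pp^f$ and contract it to $e$ as $t\to0$. They send $K.(s+\Od)$ to $K.(t^2s+\Od)$. So $(y,t)\mapsto F_ty$ is a bijection
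\[\Sigma_s\times\R_{>0}\longrightarrow Y(s)\cap(e+\pp^f).\]
It is a homeomorphism, because $\tr((F_ty)^2)=t^4\tr s^2$ recovers $t$ continuously.

Let $\kk_0$ be a complement of $\kk^e$ in $\kk$. Since $\pp=[\kk,e]\oplus\pp^f$, the map $(v,y)\mapsto\exp(v).y$ from $\kk_0\times(e+\pp^f)$ to $\pp$ is a local diffeomorphism at $(0,e)$. In this chart, consider the neighborhood of $e$ given by
\[|v|<\delta,\qquad|y-e|<\delta,\qquad|\tr y^2|<\varepsilon^4\tr s^2.\]
For $\varepsilon$ small with respect to $\delta$, its trace on $Y(s)$ is the product of a ball with $\Sigma_s\times(0,\varepsilon)$. Thus $Y(s)$ has $\#\Sigma_s$ branches at $e$.

On the real side, $u\in\Ind\Omega$. By (P1), the fiber $\gamma^{-1}(u)$ is identified with the set on the right-hand side of the formula, and it is finite by (P2). It lies in the open subset $G_\R\times^{Q_\R}(\R_{\geqslant0}s+\widetilde\Od+\nf_\R)$ of $E$. This subset is a manifold with boundary, its interior is $E_+$, and $\gamma^{-1}(u)$ lies on its boundary. Choose small disjoint open half-balls $B_j$ around the points of $\gamma^{-1}(u)$. By Lemma~\ref{lmreal}, the complement of $\gamma(E\setminus\bigcup B_j)$ is a neighborhood of $u$, whose trace on $Y_\R(s)$ is the homeomorphic image of $\bigsqcup(B_j\cap E_+)$. Shrinking the $B_j$, we see that $Y_\R(s)$ has $\#\gamma^{-1}(u)$ branches at $u$.

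Therefore $\#\Sigma_s=\#\gamma^{-1}(u)$ for all $s$ in the chamber of $\qq$. Applying this to each $\qq$, we find that $\#\Sigma_s$ is constant on each chamber. The finite sets $\Sigma_s$, $s\in\cc^\bullet$, form a constructible family. So their cardinality is also constant on a dense Zariski open subset of $\cc^\bullet$, and this subset meets every chamber. Hence all chambers give the same number. To conclude, note that each $x\in J\cap\g^\re$ lies in $K.(s+\Od)$ for some $s$ in a chamber.
\end{proof}

\begin{Rqs}
\begin{enumerate}[-]
\item By the theorem, $\R$-induction and weak $\R$-induction do not depend on $\qq$.
\item In the Lie algebra case, $\g_\R$ is a complex Lie algebra viewed as a real one, and (ii) gives back \cite[Corollary~3.7(v)]{BH}. For $\lf_1=\lf_2$, statement (i) is the theorem of \cite{BS}.
\item Symmetric pairs, decomposition classes and their closures are defined over $\overline{\mathbb Q}$. So (i) and (ii) determine slice induction over any algebraically closed field of characteristic zero.
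\end{enumerate}
\end{Rqs}

Given a datum $(\lf,\Od)$, we call $\Od$ \emph{rigid} in $\lf$ if no datum with a strictly smaller Levi subalgebra slice induces $(\lf,\Od)$. To express this condition, let $u$ be a nilpotent element of a parabolic subalgebra $\qq=\lf\oplus\nf$ of $\g$, with projection $\bar u\in\lf$. We say that $\qq$ is \emph{inducing} for $u$ if $u\in\Ind(L.\bar u)$. This means that $Q.u$ is open in $L.\bar u+\nf$. By the dimension formula and by considering tangent spaces,
\begin{equation}\label{inducing}
\qq\text{ is inducing for }u\iff\dim\g^u=\dim\lf^{\bar u}\iff\nf\subset[\qq,u].
\end{equation}
By the last condition, any parabolic subalgebra containing an inducing one is inducing. By the middle one, if $\qq$ is inducing for $u$, then so is the preimage in $\qq$ of any parabolic subalgebra of $\lf$ which is inducing for $\bar u$. By (P2), only finitely many parabolic subalgebras are inducing for $u$.

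\begin{cor}\label{corsheets}
\begin{enumerate}[(i)]
\item For $K$-decomposition classes, $J_2\subset\overline{J_1}$ (resp.\ $J_2\subset\overline{J_1}^\bullet$) if and only if some standard datum of $J_1$ weakly $\R$-induces (resp.\ $\R$-induces) some standard datum of $J_2$.
\item Let $(\lf,\Od)$ be a standard datum and $u\in\Od_\R$. Then $\Od$ is rigid in $\lf$ if and only if $\sigma$ stabilizes none of the finitely many proper parabolic subalgebras of $\lf$ which are inducing for $u$.
\item The sheets of $\pp$ are in bijection with the $K$-conjugacy classes of standard data satisfying (ii). The nilpotent orbits in the sheet $\overline{J(\lf,\Od)}^\bullet$ correspond under \eqref{KS} to the $G_\R$-orbits containing a non-empty open subset of $\Od_\R+\nf_\R$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) follows from (S2) and Theorem~\ref{thmmain}. Statement (ii) follows from the form \eqref{indcond} of slice induction, applied in the derived algebra of $\lf$. The set $\overline J^\bullet$ is a sheet exactly when $J$ lies in the regular closure of no other class. For $J=J(\lf,\Od)$, this means that $\Od$ is rigid in $\lf$, by (S2). The last assertion is Theorem~\ref{thmmain}(ii).
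\end{proof}

The \emph{asymptotic cone} of an orbit $K.s$ is the set of limits of sequences $t_ky_k$, where $y_k\in K.s$ and $t_k\to0$ in $\C^*$. The next corollary answers \cite[Problem~4.6]{Ni}.

\begin{cor}\label{corni}
Let $s\in\pp_\R$ and let $\qq=\lf\oplus\nf$ be the sum of its non-negative eigenspaces. The asymptotic cone of $K.s$ is $\Phi^{-1}(G_\R.\nf_\R)$. It is the associated variety of any representation of $G_\R$ induced from a character of $Q_\R$.
\end{cor}

\begin{proof}
We may assume $0\neq s\in\af_\R$. Take $\Od=\{0\}$. The asymptotic cone contains the nilpotent elements of $\overline{Y(s)}$, and it consists of nilpotent elements of $\overline J$. The map $\Phi$ sends both of these sets onto $G_\R.\nf_\R$: the first by \eqref{PhiY} and Lemma~\ref{lmreal}, the second by \eqref{nilpart}.

The wave front set of the induced representation is $G_\R.\nf_\R$, see \cite[Theorem~3.5]{BV} and \cite{Ro}. By \cite{SV}, the maximal orbits of the wave front set and of the associated variety are matched by \eqref{KS}. The second assertion now follows from Theorem~\ref{thmhomeo}. Sign conventions play no role here, as $G_\R.\nf_\R$ is stable under $-1$.
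\end{proof}

\section{Sheets of $\pp$ in classical types and in type G$_2$}
\label{secclass}

\subsection{Rigid orbits of classical pairs}

Let $V$ be a vector space over $D\in\{\R,\C,\HH\}$. In types AI and AII, $\g_\R=\mathfrak{sl}(V)$ with $D=\R$ and $D=\HH$ respectively. In the other classical types, $V$ carries a non-degenerate form $\langle\,,\rangle$ and $\g_\R$ is the derived algebra of its isometry algebra $\mathfrak u(V)$, as follows.
\[\begin{array}{|c|c|c|c|c|c|}
\hline
\text{Type}&\text{AIII}&\text{BDI}&\text{CI}&\text{CII}&\text{DIII}\\
\hline
D&\C&\R&\R&\HH&\HH\\
\hline
\g_\R&\mathfrak{su}(p,q)&\mathfrak{so}(p,q),\ p+q\geqslant3&\mathfrak{sp}_{2n}(\R)&\mathfrak{sp}(p,q)&\mathfrak{so}^*(2n)\\
\hline
\end{array}\]

Let $\Od\subset\pp$ be a nilpotent $K$-orbit and $u\in\Od_\R$. Denote by $\lambda=(\lambda_1\geqslant\lambda_2\geqslant\cdots)$ the Jordan type of $u$ over $D$, completed by zeros. For $j\geqslant1$, put
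\[V^j:=\ker u\cap\im u^{j-1},\qquad M_j:=V^j/V^{j+1}.\]
The dimension of $M_j$ is the multiplicity of $j$ in $\lambda$. Call $j$ \emph{orthogonal} if it is odd in type BDI, or even in type CI. For such $j$, the formula $(u^{j-1}v,u^{j-1}v')\mapsto\langle v,u^{j-1}v'\rangle$ defines a non-degenerate symmetric form on $M_j$. Up to order, its signature counts the rows of length $j$ starting with $a$ and with $b$ in the $ab$-diagram of $\Od$, see \cite{Oh} and \cite[Chapter~9]{CM}.

The type A cases below are included for completeness; their sheets are described in \cite{Bu}.

\begin{prop}\label{proprigid}
\begin{enumerate}[(i)]
\item In types AI and AII, only the zero orbit is rigid.
\item In types AIII, CII and DIII, the orbit $\Od$ is rigid if and only if $\lambda_k-\lambda_{k+1}\leqslant1$ for all $k$.
\item In types BDI and CI, the orbit $\Od$ is rigid if and only if $\lambda_k-\lambda_{k+1}\leqslant1$ for all $k$ and there is no orthogonal $j$ for which $M_j$ has signature $(1,1)$.
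\end{enumerate}
\end{prop}

\begin{proof}
We apply Corollary~\ref{corsheets}(ii). In $\mathfrak{gl}(V)$, for any $D$, the stabilizer of the flag $(\ker u^j)_j$ is inducing for $u$, by the middle condition of \eqref{inducing}. It is proper if $u\neq0$. This proves (i).

In the other types, the proper parabolic subalgebras of $\g_\R$ are the stabilizers of flags of non-zero isotropic subspaces. Suppose that one of them is inducing for $u$. We enlarge it to the stabilizer of a single isotropic subspace $W_1$. We then refine this by the kernels of the powers of $u_{|W_1}$, and enlarge again to the stabilizer of $W_1\cap\ker u$. Each step gives an inducing subalgebra, by the remarks following \eqref{inducing}. Hence $\Od$ is not rigid if and only if there is an isotropic subspace $0\neq W\subset\ker u$ whose stabilizer is inducing for $u$.

Let $W\subset\ker u$ be isotropic of dimension $k>0$, and let $\mu$ be the Jordan type of $u$ on $W^\perp/W$. Define $\nu$ by adding $2$ to $\mu_1,\dots,\mu_k$. The rules for complex induction \cite[\S\S7.2--7.3]{CM} say that the stabilizer of $W$ is inducing exactly in the two following cases.
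\begin{enumerate}[(a)]
\item $\lambda=\nu$.
\item $D=\R$, the partition $\nu$ is not the Jordan type of an element of $\g$, and $\lambda$ is its collapse. Explicitly, $\mu_k=\mu_{k+1}$, the integer $j:=\mu_k+1$ is orthogonal, and $\lambda$ is obtained from $\nu$ by replacing $(\nu_k,\nu_{k+1})=(j+1,j-1)$ by $(j,j)$.
\end{enumerate}
No collapse occurs for $D=\HH$, because all multiplicities are doubled over $\C$.

Case (a) implies $\lambda_k-\lambda_{k+1}\geqslant2$. Conversely, assume this inequality. Then $W:=V^{\lambda_k}$ has dimension $k$, and it is isotropic since $W\subset\ker u\cap\im u$. Decompose $V$ orthogonally into isotypic components for an $\mathfrak{sl}_2$-triple containing $u$. Passing to $W^\perp/W$ removes both ends of the $k$ longest Jordan blocks, so (a) holds. This proves (ii).

Next, let $j$ be orthogonal with $\dim M_j=2$, say $\lambda_k=\lambda_{k+1}=j$. For an isotropic line $\ell\subset M_j$, let $W_\ell$ be its preimage in $V^j$. It is isotropic of dimension $k$. The component of $V$ corresponding to $j$ splits into two isotropic Jordan blocks in duality, one of which contains a lift of $\ell$. Passing to $W_\ell^\perp/W_\ell$ shortens each of these two blocks by $1$ and each longer block by $2$. So $W_\ell$ satisfies (b). In particular, $\Od$ is not rigid if $M_j$ has signature $(1,1)$.

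Conversely, let $W$ satisfy (b). Then $\lambda_i>j$ for $i<k$ and $\lambda_{k+2}<j$, so $\dim M_j=2$. Choose an isotropic line $\ell\subset M_j\otimes\C$. The subspaces $W_\ell$ and $W\otimes\C$ of $V\otimes\C$ both satisfy (b), with the same $k$ and $\mu$. Nilpotent orbits of a full complex isometry group are determined by their Jordan types. Together with Witt's theorem, this gives an isometry $g$ such that $gW_\ell=W\otimes\C$ and such that $g.u$ and $u$ have the same projection $\bar u$ to the Levi factor of the stabilizer $\qq$ of $W\otimes\C$. Both elements lie in the open $Q$-orbit of $L.\bar u+\nf$, so we can arrange that $g.u=u$. Then $W\otimes\C=W_{g\ell}$. Since $W$ is real, the isotropic line $g\ell$ is defined over $\R$, and $M_j$ has signature $(1,1)$.
\end{proof}

Up to the center, the real Levi subalgebras in these types are the products of algebras $\mathfrak{gl}_{k_i}(D)$ and, when there is a form, of one factor $\mathfrak u(V_0)$. Here $V$ is the orthogonal sum of $V_0$ and of $\sum k_i$ hyperbolic planes. Corollary~\ref{corsheets}(iii) therefore takes the following form.

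\begin{cor}
In the classical types above, the sheets of $\pp$ are parameterized by the $K$-conjugacy classes of data $(\lf,\Od)$ such that $\Od_\R$ is zero on every factor $\mathfrak{gl}_{k_i}(D)$ and, if there is a non-abelian factor $\mathfrak u(V_0)$, satisfies the conditions of Proposition~\ref{proprigid} on it.
\end{cor}

\subsection{Binary cubics and subregular sheets}

We finally compare Theorem~\ref{thmmain}(iii) with the computations of \cite[\S4]{BH}. Let $\g_\R$ be split of type G$_2$ and let $u\in\g_\R$ be subregular nilpotent. In the grading defined by an $\mathfrak{sl}_2$-triple, the degree $2$ part is the space of binary cubics, and $u$ is a cubic with distinct roots. The two subregular real orbits correspond to the cubics with one and with three real roots.

The Jacobson--Morozov parabolic subalgebra of $u$ has a Levi factor with short roots. It is the only member of its conjugacy class whose nilradical contains $u$. For the other class of maximal parabolic subalgebras, each of the three roots of the cubic gives a member whose nilradical contains $u$. There are no others, because such subalgebras form a single $G^u$-orbit and $G^u$ permutes these three. The $\sigma$-stable ones come from the real roots.

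Hence both subregular nilpotent $K$-orbits lie in both subregular sheets. A semisimple orbit with real eigenvalues meets each of the two Slodowy slices once if its centralizer has short roots. If its centralizer has long roots, it meets one slice once and the other three times. These are the numbers of lines found in \cite[Lemma~4.2]{BH}.

\end{document}
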